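\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\def\F{{\mathcal F}}
\def\R{{\mathbf R}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\ZZ{{\mathcal Z}}
\def\diam{\operatorname{diam}}

\title[Smooth diffeomorphisms and shears]{Smooth diffeomorphisms of the circle in shear coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the shear functions on the Farey tessellation which induce $C^r$ diffeomorphisms of the circle, for every real $r\geq 1$ and for $r=\infty,\omega$. This answers a question of Penner for these smoothness classes. For $1<r<2$ the condition is a linear estimate on the partial sums of shears in each fan. For $r>2$ the lambda lengths have to extend to a $C^{r-1}$ function on the torus and satisfy one equation per fan. Finally, we compute the Fourier coefficients of the Schwarzian derivative from the shears.
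\end{abstract}

\section{Introduction}

The ideal boundary of the upper half-plane is the circle $S^1=\R\cup\{\infty\}$, which we equip with the chordal distance
$$
d(x,y)=\frac{|x-y|}{\sqrt{(1+x^2)(1+y^2)}}.
$$
The Farey tessellation $\F$ is the ideal triangulation with vertex set $\hat\Q=\Q\cup\{\infty\}$ in which $p/q$ and $p'/q'$ are joined when $|pq'-p'q|=1$. An orientation preserving homeomorphism $h$ of $S^1$ carries $\F$ to another ideal triangulation. The shears along the image edges form a function $s:\F\to\R$, which determines $h$ up to post-composition by $PSL_2(\R)$.

Penner \cite{Pe} introduced these coordinates together with the related lambda lengths. He asked which coordinates belong to homeomorphisms, to quasisymmetric maps, and to the various smoothness classes (see the formulations of his question in \cite{Sa3} and \cite{SWW}). This paper is about the smoothness classes. For non-integer $r$, the symbol $C^r$ denotes the H\"older class, and $C^\omega$ means real analytic.

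The \emph{fan} with \emph{tip} $a\in\hat\Q$ consists of the edges $e_n=(a,b_n)$, $n\in\Z$, of $\F$ which end at $a$, with the $b_n$ listed in counterclockwise order. Thus $b_n\to a$ as $n\to\pm\infty$. Given $s$, choose positive numbers $w_n$ with $w_n/w_{n-1}=e^{s(e_n)}$, and form their Ces\`aro means
\begin{equation}\label{eq:A}
A(m,n)=A(n,m)=\frac{w_m+\cdots+w_{n-1}}{n-m},\qquad m<n.
\end{equation}
The quasisymmetric case of Penner's question was settled by \v Sari\'c.

\vskip .2 cm

\noindent{\bf Theorem 1.} \cite{Sa1}, \cite{Sa3} {\it A function $s:\F\to\R$ induces a quasisymmetric map if and only if the numbers $\log\big(A(m,m+k)/A(m-k,m)\big)$ are bounded over all fans, all $m\in\Z$ and all $k\geq1$.}

\vskip .2 cm

Homeomorphisms and symmetric maps are also characterized in \cite{Sa1} (see also \cite{FH}), and Zygmund vector fields in \cite{Sa2}. The closest work on diffeomorphisms is by \v Sari\'c, Wang and Wolfram \cite{SWW}. They introduced diamond shears and proved that these are square summable for $C^{1+\beta}$ diffeomorphisms when $\beta>1/2$. To our knowledge, no necessary and sufficient condition on shears was known for any class $C^r$. Our first result treats $1<r<2$ (see Theorem \ref{thm:holder}).

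\vskip .2 cm

\noindent{\bf Theorem 2.} {\it Let $0<\beta<1$. A function $s:\F\to\R$ induces a $C^{1+\beta}$ diffeomorphism of $S^1$ if and only if there is $C>0$ such that, in every fan and for all $m\leq n$,
\begin{equation}\label{eq:partial}
|s(e_m)+s(e_{m+1})+\cdots+s(e_n)|\leq C\,d(b_{m-1},b_{n+1})^\beta .
\end{equation}}

\vskip .2 cm

In particular, the shear functions of $C^{1+\beta}$ diffeomorphisms form a vector space.

Higher smoothness is best expressed through lambda lengths. Call $s$ \emph{balanced} if in each fan $s(e_m)+\cdots+s(e_n)\to0$ as $m\to-\infty$ and $n\to+\infty$ independently. In that case we always normalize the $w_n$ by
$$
w_n=\exp\Big(-\sum_{j>n}s(e_j)\Big).
$$
We regard $w_n$ as attached to the corner at $a$ of the triangle $(a,b_n,b_{n+1})$. The \emph{lambda length} of an edge $e$ is $\lambda_s(e)=(ww')^{-1/2}$, where $w,w'$ are attached to the two corners at the ends of $e$ in either triangle bordering $e$. Then $-\log\lambda_s$ is the diamond shear of \cite{SWW}, where a balancing condition also appears. We call a fan \emph{closed} if
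\begin{equation}\label{eq:closed}
\sum_{n\in\Z}(w_n-1)=0 .
\end{equation}
The following is our main result (see Theorems \ref{thm:holder} and \ref{thm:smooth}).

\vskip .2 cm

\noindent{\bf Theorem 3.} {\it Let $r>1$ be real with $r\neq2$, or let $r=\infty$ or $r=\omega$. A function $s:\F\to\R$ induces a $C^r$ diffeomorphism of $S^1$ if and only if
\begin{itemize}
\item[(i)] $s$ is balanced,
\item[(ii)] there is a positive $C^{r-1}$ function $\Phi$ on $S^1\times S^1$, equal to $1$ on the diagonal, with $\Phi(x,y)=\lambda_s(e)$ whenever $x,y$ are the ends of an edge $e\in\F$,
\item[(iii)] in the case $r>2$, every fan is closed.
\end{itemize}}

\vskip .2 cm

The function $\Phi$ is prescribed only on a set which is discrete away from the diagonal. Condition (iii) cannot be omitted, and (ii) cannot be replaced by the corresponding decay estimate for $\log\lambda_s$ (see Remarks \ref{rmk:decay} and \ref{rmk:closed}).

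Up to the third derivative, smoothness can also be read off from inequalities which involve one fan at a time, as in Theorem 1. For $0<\beta\leq2$, let $\ZZ^\beta$ be the class of continuous functions with
$$
|f(x+t)+f(x-t)-2f(x)|\leq Ct^\beta .
$$
This is the H\"older class $C^\beta$ for $\beta\ne1,2$, the Zygmund class for $\beta=1$, and the class of functions with Lipschitz derivative for $\beta=2$ (see \cite[Chapter V]{St}).

\vskip .2 cm

\noindent{\bf Theorem 4.} {\it Let $0<\beta\leq2$. A function $s:\F\to\R$ induces a diffeomorphism $h$ with $\log h'\in\ZZ^\beta$ if and only if there is $C>0$ such that, in every fan and for all distinct $i,j,k,l\in\Z$,
\begin{equation}\label{eq:four}
\Big|\log\frac{A(i,j)A(k,l)}{A(j,k)A(l,i)}\Big|\leq C\diam\{b_i,b_j,b_k,b_l\}^\beta .
\end{equation}}

\vskip .2 cm

When (\ref{eq:four}) holds with $\beta=2$, we compute the Fourier coefficients of the Schwarzian derivative as limits of explicit sums of the numbers $\log\lambda_s(e)$. This gives a second description of the classes $C^\infty$ and $C^\omega$, by inequalities alone (see Theorem \ref{thm:fourier}). The two classes left out of Theorem 3, namely $C^1$ and $C^2$, are characterized in Theorem \ref{thm:C1C2}. That criterion is more elementary and of a different kind: it asks for the convergence of explicit products of hyperbolic translations.

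The method comes from \v Sari\'c's work \cite{Sa2} on Zygmund vector fields. There a series over the edges of $\F$, which need not converge, is regrouped into one term for each fan. Each fan is controlled through Ces\`aro means, and the contributions of successive fans decay geometrically. We use the same regrouping in a nonlinear setting. The Ptolemy relation takes the place of linearity. It shows that crossing an entire fan costs a single additive error, however many edges are crossed (Proposition \ref{prop:fans}). For Theorem 3 we also attach to each fan its own local diffeomorphism, a counterpart of the vector field of a fan in \cite{Sa2}.

We point out that describing smoothness by the distortion of ratios and cross-ratios is a classical idea, see Carleson \cite{Ca}, Sullivan \cite{Su}, and Pinto and Sullivan \cite{PS}. The last paper tests the distortion on a grid of bounded geometry. The Farey grid does not have bounded geometry, and this is the difficulty which the fans resolve.

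\section{Shear functions and lambda lengths}

Let $q(x)\geq1$ be the denominator of $x\in\Q$. Two vertices joined by an edge of $\F$ are \emph{neighbours}. The neighbours of $a\in\Q$ are, after a shift of the index,
\begin{equation}\label{eq:bn}
b_n=a-\frac{1}{q^2(n+\theta)},\qquad n\in\Z,
\end{equation}
where $q=q(a)$ and $\theta\in[0,1)$ depends on $a$. We say that two distinct vertices are \emph{linked} if they have a common neighbour. In particular, neighbours are linked.

A \emph{Farey interval} is an interval $I=[u,v]\subset\R$ whose ends are neighbours. Its length is $|I|=1/(q(u)q(v))$. Its mediant has denominator $q(u)+q(v)$, the smallest denominator in the interior of $I$. Every non-integer rational is the mediant of a Farey interval. The neighbours of $u$ in $I$ have denominators $q(v)+jq(u)$, $j\geq0$. They divide $(u,v]$ into Farey intervals, of which the one containing $v$ is the longest. If $q(u)\leq q(v)$, then all of them have length at most $|I|/2$. The same holds with $u$ and $v$ exchanged.

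Let $h:\hat\Q\to S^1$ be injective and preserve the cyclic order. Its \emph{shear function} is
$$
s(e_n)=\log\frac{h(b_{n+1})-h(b_n)}{h(b_n)-h(b_{n-1})},
$$
where $h$ has been post-composed by an element of $PSL_2(\R)$ so that $h(a)=\infty$. The value does not depend on which end of the edge is taken as the tip. Every function $s:\F\to\R$ is the shear function of such a map $h$, unique up to $PSL_2(\R)$ (see \cite{Pe}). We say that $s$ \emph{induces} a diffeomorphism if $h$ extends to one.

Identify $x\in\R$ with the line through $(x,1)\in\R^2$, and $\infty$ with the line through $(1,0)$. For $x\in\hat\Q$ let $v(x)$ be a primitive integer vector on the line $x$. A \emph{decoration} of $h$ is a choice of a non-zero vector $H(x)$, up to sign, on each line $h(x)$. For all distinct $x,y\in\hat\Q$ put
$$
\lambda(x,y)=\frac{|\det(H(x),H(y))|}{|\det(v(x),v(y))|},\qquad \Lambda(x,y)=\log\lambda(x,y).
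$$
On the edges of $\F$ the denominator is $1$ and $\lambda$ is Penner's lambda length, up to a universal factor. Every positive function on $\F$ arises from a decorated map \cite{Pe}.

Consider the fan with tip $a$. Apply an element of $SL_2(\R)$ so that $H(a)=(1,0)$, and set $w_n=h(b_{n+1})-h(b_n)$. Then $w_n/w_{n-1}=e^{s(e_n)}$. Since $|\det(v(b_m),v(b_n))|=|n-m|$, we have
\begin{equation}\label{eq:cesaro}
\frac{\lambda(b_m,b_n)}{\lambda(a,b_m)\lambda(a,b_n)}=A(m,n).
\end{equation}
Write $w(a;b_n,b_{n+1})=w(a;b_{n+1},b_n)=w_n$. The case $n=m+1$ of (\ref{eq:cesaro}) shows that in each triangle $(a,b,c)$ of $\F$
\begin{equation}\label{eq:triangle}
w(a;b,c)\,w(b;a,c)=\lambda(a,b)^{-2}.
\end{equation}

Rescaling $H(a)$ multiplies all the $w_n$ at $a$ by one constant and does not affect the other fans. Hence $s$ is balanced if and only if there is a decoration with $w_n\to1$ as $n\to\pm\infty$ in every fan. This decoration is unique, and we use it whenever $s$ is balanced. By (\ref{eq:triangle}), its lambda lengths on $\F$ are the numbers $\lambda_s(e)$ of the Introduction.

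A $C^1$ diffeomorphism $h$ has the canonical decoration $H(x)=q(x)h'(x)^{-1/2}(h(x),1)$ (see \cite{MP}, \cite{SWW}). For it, $\lambda$ is the restriction of
\begin{equation}\label{eq:lambdah}
\lambda_h(x,y)=\frac{|h(x)-h(y)|}{|x-y|\sqrt{h'(x)h'(y)}}.
\end{equation}
This expression is invariant under M\"obius changes of coordinates in the domain and in the range. It therefore defines a positive function on $S^1\times S^1$. Since the difference quotient of $h$ equals $\int_0^1h'(x+\tau(y-x))d\tau$, the function $\lambda_h$ is continuous, equals $1$ on the diagonal, and is $C^{r-1}$ when $h$ is $C^r$. In particular $w_n\to1$. Thus $s$ is balanced and $\lambda_s=\lambda_h$ on $\F$, which proves that (i) and (ii) in Theorem 3 are necessary.

\section{Smoothness and the lambda lengths of all pairs}

The two lemmas of this section relate the smoothness of $h$ to the size of $\Lambda$ near the diagonal. They are classical in spirit and do not involve $\F$. We use that $\ZZ^\beta$ is preserved by composition with smooth maps and that its members are locally H\"older with exponent $\beta/2$. The Schwarzian derivative is $Sh=\phi''-\frac12(\phi')^2$, where $\phi=\log h'$.

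\begin{lemma}\label{lem:necessary}
Let $h$ be a $C^1$ function on a compact interval with $h'>0$. Put $\phi=\log h'$ and $t=|x-y|$.
\begin{itemize}
\item[(a)] If $\phi\in\ZZ^\beta$, then $|\log\lambda_h(x,y)|\leq Ct^\beta$, where $C$ depends only on the $\ZZ^\beta$ constant and the $\beta/2$-H\"older constant of $\phi$.
\item[(b)] If $\phi'$ is Lipschitz, then
$$
\log\lambda_h(x,y)=-\frac{t^2}{12}\int_0^1 6\tau(1-\tau)\,Sh(x+\tau(y-x))\,d\tau+O(t^3),
$$
where the constant depends only on bounds for $\phi'$, $\phi''$ and the length of the interval.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Delta=\phi(y)-\phi(x)$ and $E(\tau)=\phi(x+\tau(y-x))-\phi(x)-\tau\Delta$. Then $E(0)=E(1)=0$ and
$$
\lambda_h(x,y)=\int_0^1e^{(\tau-\frac12)\Delta+E(\tau)}d\tau .
$$

(a) Let $|E|$ attain its maximum at $\tau_0$, say with $\tau_0\leq1/2$. The second difference at $0,\tau_0,2\tau_0$ gives $2\max|E|\leq\max|E|+Ct^\beta$, so $|E|\leq Ct^\beta$. Moreover $1\leq\int_0^1e^{(\tau-\frac12)\Delta}d\tau\leq e^{\Delta^2/24}$ and $\Delta^2\leq Ct^\beta$.

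(b) Now $\Delta=O(t)$ and $E=O(t^2)$, whence $\log\lambda_h=\int_0^1E\,d\tau+\Delta^2/24+O(t^3)$. Integration by parts gives $\int_0^1E\,d\tau=-\frac12\int_0^1\tau(1-\tau)E''\,d\tau$, and $E''=t^2\phi''$. Finally, $\Delta^2=t^2\phi'(z)^2+O(t^3)$ for every $z$ between $x$ and $y$.
\end{proof}

\begin{lemma}\label{lem:sufficient}
Let $h$ be a decorated order preserving map with $h(\infty)=\infty$, let $J\subset\R$ be a bounded open interval, and let $0<\beta\leq2$. Suppose that $|\Lambda(x,y)|\leq K|x-y|^\beta$ for all distinct $x,y\in J\cap\Q$.
\begin{itemize}
\item[(a)] The map $h$ extends to a $C^1$ function on $J$ with $h'>0$ and with $\log h'$ locally in $\ZZ^\beta$. Moreover $\lambda=\lambda_h$.
\item[(b)] Suppose also that $\beta=2$ and that $\Lambda(x,y)/(x-y)^2\to\kappa(x_0)$ as $x,y\to x_0$, for each $x_0\in J$, where $\kappa$ is continuous. Then $h$ is $C^3$ and $Sh=-12\kappa$. If $\kappa$ is $C^{r-3}$, then $h$ is $C^r$.
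\end{itemize}
\end{lemma}

\begin{proof}
Write $H(x)=\pm q(x)g(x)(h(x),1)$ with $g(x)>0$. Then
\begin{equation}\label{eq:quotient}
\frac{h(y)-h(x)}{y-x}=\frac{\lambda(x,y)}{g(x)g(y)}.
\end{equation}
Adding the increments of $h$ over $[u,x]$ and $[x,v]$, we obtain for $u<x<v$
\begin{equation}\label{eq:three}
(v-u)\lambda(u,v)\,g(x)=(v-x)\lambda(x,v)\,g(u)+(x-u)\lambda(u,x)\,g(v).
\end{equation}

With $u$ and $v$ fixed, (\ref{eq:three}) shows that $g$ lies between two positive constants on each compact subinterval of $J$. On such a subinterval, (\ref{eq:three}) then gives
$$
\Big|g(x)-\frac{v-x}{v-u}g(u)-\frac{x-u}{v-u}g(v)\Big|\leq C(v-u)^\beta .
$$
Taking $v-u$ comparable to $\sqrt{x-u}$, we see that $g$ is locally uniformly continuous. Its continuous extension is positive. Taking $x=(u+v)/2$ shows that it is locally in $\ZZ^\beta$. By (\ref{eq:quotient}), $h$ extends to a $C^1$ function with $h'=g^{-2}$, and $\lambda=\lambda_h$. This proves (a).

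By continuity, (\ref{eq:three}) and the hypothesis of (b) hold for real arguments. Taking $u=x-t$ and $v=x+t$, we get
$$
2(1+4\kappa(x)t^2)g(x)=(1+\kappa(x)t^2)\big(g(x-t)+g(x+t)\big)+o(t^2).
$$
The second difference quotients of $g$ are locally bounded by (a), and by this identity they converge to $6\kappa g$. Hence $g''=6\kappa g$ in the sense of distributions. It follows that $g$ is $C^2$, and that $g$ is $C^{r-1}$ when $\kappa$ is $C^{r-3}$. It remains to recall that $h'=g^{-2}$, so that $Sh=-2g''/g$.
\end{proof}

\section{Estimates from one fan to the next}

By (\ref{eq:cesaro}), the lambda length of a linked pair is computed within a single fan. We show that the hypotheses of Lemma \ref{lem:sufficient} need only be checked on these pairs.

\begin{theorem}\label{thm:linked}
Let $h$ be a decorated order preserving map with $h(\infty)=\infty$.
\begin{itemize}
\item[(a)] Let $0<\beta\leq2$. Suppose that every point of $\R$ has a neighbourhood in which $\Lambda(x,y)=O(|x-y|^\beta)$ for linked pairs. Then $h$ extends to a $C^1$ function on $\R$ with $h'>0$ and with $\log h'$ locally in $\ZZ^\beta$.
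\item[(b)] Let $\kappa:\R\to\R$ be of class $C^{r-3}$, $r\geq3$. Suppose that, for every $x_0\in\R$, we have $\Lambda(x,y)/(x-y)^2\to\kappa(x_0)$ as the linked pair $x,y$ tends to $x_0$. Then in addition $h$ is $C^r$ and $Sh=-12\kappa$.
\end{itemize}
\end{theorem}

The proof rests on a comparison of two decorated maps.

\begin{proposition}\label{prop:fans}
Let $J\subset\R$ be an open interval with $|J|\leq1$, and let $J'$ be the concentric interval of length $|J|/9$. Let $\lambda$ and $\lambda_0$ belong to two decorated order preserving maps defined on $J\cap\Q$, and put $D=\log(\lambda/\lambda_0)$. Let $\beta>0$. If
$$
|D(x,y)|\leq K|x-y|^\beta
$$
for all linked pairs in $J$, then $|D(x,y)|\leq C_\beta K|x-y|^\beta$ for all $x,y\in J'\cap\Q$, where $C_\beta$ depends only on $\beta$.
\end{proposition}

\begin{proof}
Set $D(x,x)=0$. For an interval $I=[u,v]\subset J$ with rational ends put
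$$
\mu(z,I)=\max\{|D(z,u)|,|D(z,v)|\}.
$$
Write $\langle x,y\rangle=|\det(H(x),H(y))|$. For $u<x<v$ and $y\notin I$, the Ptolemy relation reads
$$
\langle x,y\rangle\langle u,v\rangle=\langle x,v\rangle\langle u,y\rangle+\langle u,x\rangle\langle v,y\rangle .
$$
Divide it by the same relation for the second map. We find that $e^{D(x,y)+D(u,v)}$ is a convex combination of $e^{D(x,v)+D(u,y)}$ and $e^{D(u,x)+D(v,y)}$. Therefore
\begin{equation}\label{eq:ptolemy}
|D(x,y)|\leq\mu(y,I)+|D(u,v)|+\mu(x,I).
\end{equation}
This inequality is trivial if $x$ or $y$ is an end of $I$, or if $I=\{x\}$. It thus holds whenever $x\in I$ and $y$ is not interior to $I$.

\vskip .2 cm

\noindent{\it Step 1.} We claim that for every Farey interval $I\subset J$ and every $x\in I\cap\Q$
\begin{equation}\label{eq:inside}
\mu(x,I)\leq c_\beta K|I|^\beta,\qquad c_\beta=\frac{2}{1-2^{-\beta}}.
\end{equation}
If $x$ is an end of $I$, then $\mu(x,I)\leq K|I|^\beta$. Otherwise let $a$ be an end of $I$ with the smaller denominator. The neighbours of $a$ divide $I\setminus\{a\}$ into Farey intervals of length at most $|I|/2$. Let $I_1$ be one of them which contains $x$. Each end of $I$ or $I_1$ is $a$ or a neighbour of $a$, so any two of these ends are equal or linked. Apply (\ref{eq:ptolemy}) to $I_1$, with $y$ an end of $I$. This gives
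$$
\mu(x,I)\leq2K|I|^\beta+\mu(x,I_1).
$$
The error does not depend on the number of edges of the fan that lie between $I$ and $I_1$. Now repeat the argument with $I_1$. A Farey interval with $x$ in its interior has length at least $q(x)^{-2}$, so after finitely many steps $x$ is an end. Summing the geometric series gives (\ref{eq:inside}).

\vskip .2 cm

\noindent{\it Step 2.} Let $x<y$ be in $J'\cap\Q$ and put $t=y-x$. Let $c$ be a rational of smallest denominator $q$ in $[x,y]$. We find intervals $I_x\subset(-\infty,c]$ and $I_y\subset[c,\infty)$ such that
\begin{itemize}
\item $x\in I_x$ and $y\in I_y$,
\item each is a single point or a Farey interval of length at most $4t$,
\item any two of their ends are equal or linked.
\end{itemize}

Assume first that $t\leq1/(2q^2)$. We use the fan with tip $c$. If $y=c$, take $I_y=\{c\}$. Otherwise $y-c=1/(q^2\rho)$ with $\rho\geq2$. By (\ref{eq:bn}), $y$ lies between consecutive neighbours $c+1/(q^2(\rho_0+1))$ and $c+1/(q^2\rho_0)$ of $c$, where $1\leq\rho_0\leq\rho\leq\rho_0+1$. Their distance is at most $1/(q^2(\rho_0+1))\leq t$, and we let $I_y$ be the interval between them. We choose $I_x$ in the same way.

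Assume next that $t>1/(2q^2)$. Then $q\geq2$, so $c$ is the mediant of a Farey interval $[a,b]$. By the minimality of $q$ we have $a<x<y<b$. By symmetry we may suppose that $q(a)\leq q(b)$, and we use the fan with tip $a$. The neighbours of $a$ divide $(a,b]$ into Farey intervals. The longest is $[c,b]$, of length $1/(q\,q(b))\leq2/q^2<4t$. Take $I_y=[c,b]$, and take for $I_x$ one of the other intervals which contains $x$.

\vskip .2 cm

\noindent{\it Step 3.} The intervals $I_x$ and $I_y$ lie in $J$, and their union has diameter at most $9t$. By (\ref{eq:ptolemy}) and (\ref{eq:inside}),
$$
|D(x,y)|\leq\mu(y,I_x)+(1+c_\beta)K(4t)^\beta .
$$
For each end $u$ of $I_x$, the same two inequalities applied to $I_y$ give
$$
|D(y,u)|\leq\mu(u,I_y)+(1+c_\beta)K(4t)^\beta .
$$
Finally, $\mu(u,I_y)\leq K(9t)^\beta$ by the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linked}]
For (a), apply Proposition \ref{prop:fans} with the identity as the second map, so that $\lambda_0=1$. Then apply Lemma \ref{lem:sufficient}(a).

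The hypothesis of (b) implies that of (a) with $\beta=2$. Fix $x_0$ and let
$$
h_0(z)=(z-x_0)-2\kappa(x_0)(z-x_0)^3 .
$$
This function is increasing near $x_0$, and $Sh_0(x_0)=-12\kappa(x_0)$. By Lemma \ref{lem:necessary}(b), $\log\lambda_{h_0}(x,y)/(x-y)^2\to\kappa(x_0)$ as $x,y\to x_0$. Given $\epsilon>0$, Proposition \ref{prop:fans} therefore applies to $\lambda$ and $\lambda_{h_0}$ with $\beta=2$ and $K=\epsilon$, on a small interval centred at $x_0$. It follows that $\Lambda(x,y)/(x-y)^2\to\kappa(x_0)$ along all rational pairs. Lemma \ref{lem:sufficient}(b) finishes the proof.
\end{proof}

\begin{remark}\label{rmk:infinity}
The map $x\mapsto-1/x$ preserves $\F$ and $d$, and hence all the conditions in Theorems 2, 3 and 4. Once these conditions are shown to imply smoothness on $\R$, they also imply it at $\infty$. The resulting local diffeomorphism of $S^1$ preserves the cyclic order on a dense set, so it is a diffeomorphism. We therefore only verify the hypotheses of Theorem \ref{thm:linked} in what follows.
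\end{remark}

\section{Diffeomorphisms with H\"older derivative}

In this section and the next two, implied constants do not depend on the fan or on the points. We prove Theorem 2 together with the case $1<r<2$ of Theorem 3.

\begin{theorem}\label{thm:holder}
Let $0<\beta<1$ and $s:\F\to\R$. The following are equivalent.
\begin{itemize}
\item[(a)] $s$ induces a $C^{1+\beta}$ diffeomorphism.
\item[(b)] $s$ is balanced, and $\lambda_s$ extends to a positive $C^\beta$ function $\Phi$ on $S^1\times S^1$ which equals $1$ on the diagonal.
\item[(c)] $s$ satisfies (\ref{eq:partial}) in all fans with one constant $C$.
\end{itemize}
\end{theorem}

\begin{proof}
We saw in Section 2 that (a) implies (b).

Assume (b) and put $F=\log\Phi$. In the fan with tip $a$ we have
$$
\log w_j=F(b_j,b_{j+1})-F(a,b_j)-F(a,b_{j+1}),
$$
and the sum in (\ref{eq:partial}) equals $\log w_n-\log w_{m-1}$. Let $t=d(b_{m-1},b_{n+1})$ and consider the shorter arc between $b_{m-1}$ and $b_{n+1}$. If it contains $b_m$ and $b_n$, then these four points are within $t$ of each other, and the sum is $O(t^\beta)$ because $F$ is H\"older. Otherwise the arc contains $a$, and
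$$
|\log w_n|\leq|F(b_n,b_{n+1})-F(b_n,a)|+|F(a,b_{n+1})|=O(t^\beta).
$$
The same bound holds for $\log w_{m-1}$. This proves (c).

Assume (c). Letting $m\to-\infty$ and $n\to\infty$ shows that $s$ is balanced. Letting only one of the two indices go to infinity shows that in every triangle $(a,b,c)$ of $\F$
\begin{equation}\label{eq:corner}
|\log w(a;b,c)|\leq C\min\{d(a,b),d(a,c)\}^\beta .
\end{equation}
By (\ref{eq:triangle}), $|\Lambda(a,b)|\leq Cd(a,b)^\beta$ on every edge.

Let $b_m,b_n\in\Q$, $m<n$, be neighbours of a vertex $a$, and put $t=|b_m-b_n|$. By Theorem \ref{thm:linked}(a), it suffices to show that $\Lambda(b_m,b_n)=O(t^\beta)$.

Suppose first that $a$ is not between $b_m$ and $b_n$. Then $b_m<b_{m+1}<\cdots<b_n$. By (\ref{eq:partial}), $\log w_j=\log w_m+O(t^\beta)$ for $m\leq j<n$, and hence $\log A(m,n)=\log w_m+O(t^\beta)$. By (\ref{eq:triangle}) and (\ref{eq:corner}),
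$$
-2\Lambda(a,b_m)=\log w_m+\log w(b_m;a,b_{m+1})=\log w_m+O(t^\beta).
$$
Likewise $-2\Lambda(a,b_n)=\log w_{n-1}+O(t^\beta)$. Substituting into (\ref{eq:cesaro}) gives $\Lambda(b_m,b_n)=O(t^\beta)$.

Suppose next that $a$ is between $b_m$ and $b_n$. In the notation (\ref{eq:bn}) we then have $m<0\leq n$, and
$$
t=\frac1{q^2}\Big(\frac1{n+\theta}+\frac1{|m+\theta|}\Big)\geq\frac{1}{q^2(n-m)}.
$$
We have $\max\{|j+\theta|,|j+1+\theta|\}\geq(|j|+1)/4$. Thus (\ref{eq:corner}) shows that the $w_j$ lie between two positive constants and that $w_j-1=O\big(q^{-2\beta}(|j|+1)^{-\beta}\big)$. Since $\beta<1$, averaging over $m\leq j<n$ gives
$$
\log A(m,n)=O\big(q^{-2\beta}(n-m)^{-\beta}\big)=O(t^\beta).
$$
Both $\Lambda(a,b_m)$ and $\Lambda(a,b_n)$ are $O(t^\beta)$, and (\ref{eq:cesaro}) finishes the proof.
\end{proof}

\begin{remark}\label{rmk:decay}
The estimate $|\log\lambda_s(x,y)|\leq Cd(x,y)^\beta$ on edges, which underlies the square summability result of \cite{SWW}, is not sufficient for $C^{1+\beta}$. Set $\Lambda(0,1/n)=(-1)^nn^{-\beta}$ for $n\geq1$, and $\Lambda=0$ on all other edges. Then $w_n\to1$ in every fan, so these are the lambda lengths of a balanced shear function, and the estimate holds. However, $\Lambda$ changes by at least $n^{-\beta}$ between two edges at distance about $n^{-2}$ in $S^1\times S^1$. By Theorem \ref{thm:holder}, the induced map is not a $C^{1+\beta'}$ diffeomorphism for any $\beta'>\beta/2$.
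\end{remark}

\section{Higher smoothness and closed fans}

We now prove the remaining cases of Theorem 3.

\begin{theorem}\label{thm:smooth}
Let $2<r\leq\infty$ or $r=\omega$. A function $s:\F\to\R$ induces a $C^r$ diffeomorphism $h$ if and only if it satisfies (i), (ii) and (iii) of Theorem 3. For $r\geq3$ and $a\in\Q$ we then have
$$
Sh(a)=-12\lim_{n\to\infty}\frac{\log\lambda_s(e_n)}{(a-b_n)^2}.
$$
\end{theorem}

\begin{proof}
Put $\beta=\min\{r-1,2\}$, so that $\beta>1$. Suppose that $s$ induces a $C^r$ diffeomorphism. We know (i) and (ii). By Lemma \ref{lem:necessary}(a), $\Lambda(x,y)=O(d(x,y)^\beta)$. In a fixed fan, (\ref{eq:cesaro}) then shows that $w_n-1$ and $A(-n,n)-1$ are at most a constant times $|n|^{-\beta}$. The first bound shows that the series (\ref{eq:closed}) converges absolutely. The second shows that its partial sums $2n(A(-n,n)-1)$ tend to zero. This proves (iii). The formula for $Sh(a)$ follows from Lemma \ref{lem:necessary}(b).

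Conversely, assume (i), (ii) and (iii). Replacing $\Phi(x,y)$ by its average with $\Phi(y,x)$, we may suppose that $\Phi$ is symmetric. Since $\Phi$ is constant on the diagonal, its gradient then vanishes there. Fix $x_0\in\R$. Near $(x_0,x_0)$ we have
\begin{equation}\label{eq:Phi}
\Phi(x,y)=1+O(|x-y|^\beta).
\end{equation}
If $r\geq3$, put $\kappa(x)=\frac12\partial_y^2\Phi(x,y)|_{y=x}$. This is a $C^{r-3}$ function, and
\begin{equation}\label{eq:Phi2}
\frac{\Phi(x,y)-1}{(x-y)^2}\to\kappa(x_0)\qquad\text{as }x,y\to x_0 .
\end{equation}
Thus the hypotheses of Theorem \ref{thm:linked} hold on edges, and we have to extend them to linked pairs. To do so, we construct a diffeomorphism for each fan.

\begin{proposition}\label{prop:model}
There is an interval $N$ centred at $x_0$ and, for each $a\in N$, an increasing diffeomorphism $h_a$ of $N$ onto its image whose function $\lambda_a=\lambda_{h_a}$ has the following properties.
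\begin{itemize}
\item[(a)] $\lambda_a(a,z)=\Phi(a,z)$ for $z\in N$.
\item[(b)] $\lambda_a(x,y)=1+O(|x-y|^\beta)$ for $x,y\in N$, uniformly in $a$.
\item[(c)] If $r\geq3$, then $(\lambda_a(x,y)-1)/(x-y)^2\to\kappa(x_0)$ as $a,x,y\to x_0$.
\item[(d)] There is a continuous function $G$ on $N$, depending on $a$, such that for distinct $x,y\in N\setminus\{a\}$
$$
\frac{\lambda_a(x,y)}{\Phi(a,x)\Phi(a,y)}=1+\frac{G(y)-G(x)}{U(y)-U(x)},\qquad U(z)=-\frac1{z-a}.
$$
\end{itemize}
\end{proposition}

\begin{proof}
Put $f(z)=\Phi(a,z)$ and
$$
k(z)=\frac{f(z)^{-2}-1}{z-a}=\int_0^1(f^{-2})'(a+\tau(z-a))\,d\tau .
$$
Then $k(a)=0$, and $k$ is H\"older with exponent $\beta-1$, uniformly in $a$. Define
$$
G(z)=\int_a^z\frac{k(\zeta)}{\zeta-a}\,d\zeta,\qquad h_a(z)=\frac{z-a}{1-(z-a)G(z)}.
$$
Since $G'(z)=O(|z-a|^{\beta-2})$, the function $G$ is also uniformly H\"older with exponent $\beta-1$. Choose $N$ so small that $|(z-a)G(z)|<1/2$ for all $a,z\in N$. We have $-1/h_a=U+G$ and $(U+G)'=(z-a)^{-2}f^{-2}$. Therefore
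$$
h_a'(z)=f(z)^{-2}\big(1-(z-a)G(z)\big)^{-2}.
$$
Now (a) follows by substituting $h_a$ into (\ref{eq:lambdah}). Property (d) follows by substituting $U+G$, which is $h_a$ post-composed by a M\"obius map.

The derivative of $(z-a)G(z)$ is $G+k$. Hence $\log h_a'$ has a derivative which is bounded and H\"older with exponent $\beta-1$, uniformly in $a$. Lemma \ref{lem:necessary}(a) gives (b).

If $r\geq3$, then $k'(z)$ and $G'(z)=\int_0^1k'(a+\tau(z-a))d\tau$ are continuous in $(a,z)$. So are $(\log h_a')''(z)$ and $Sh_a(z)$. By (a) and Lemma \ref{lem:necessary}(b), $Sh_a(a)=-12\kappa(a)$. A second application of Lemma \ref{lem:necessary}(b) gives (c).
\end{proof}

\noindent{\it Continuation of the proof of Theorem \ref{thm:smooth}.} Let $x,y$ be a linked pair close to $x_0$, with common neighbour $a$. Since $|x-y|<1$, we have $a\neq\infty$, and
$$
|a-x||a-y|\leq\frac1{q(x)q(y)}\leq|x-y| .
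$$
Hence $a\to x_0$ as $x,y\to x_0$, and we may assume that $a,x,y\in N$. Write $x=b_m$ and $y=b_n$ with $m<n$. Let $\mathcal J$ be the set of indices $j$ for which $[b_j,b_{j+1}]$ is a Farey interval lying between $x$ and $y$. There are two cases.
\begin{itemize}
\item If $a$ is not between $x$ and $y$, then $\mathcal J=\{j:m\leq j<n\}$, and we put $\varepsilon=1$.
\item If $a$ is between $x$ and $y$, then $\mathcal J=\{j:j<m\text{ or }j\geq n\}$, and we put $\varepsilon=-1$.
\end{itemize}
In both cases (\ref{eq:cesaro}) gives
$$
\frac{\lambda(x,y)}{\Phi(a,x)\Phi(a,y)}=1+\frac{\varepsilon}{n-m}\sum_{j\in\mathcal J}(w_j-1).
$$
In the second case this uses that the fan is closed.

For $j\in\mathcal J$ put $\tilde w_j=\lambda_a(b_j,b_{j+1})/(\Phi(a,b_j)\Phi(a,b_{j+1}))$. By (\ref{eq:bn}), $U(b_j)=q^2(j+\theta)$. Thus Proposition \ref{prop:model}(d) gives $\tilde w_j-1=q^{-2}(G(b_{j+1})-G(b_j))$. The sum over $\mathcal J$ telescopes, in the second case because $G$ is continuous at $a$. Using (d) again,
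$$
\frac{\lambda_a(x,y)}{\Phi(a,x)\Phi(a,y)}=1+\frac{\varepsilon}{n-m}\sum_{j\in\mathcal J}(\tilde w_j-1).
$$
Subtract the last two formulas. Since $(b_j,b_{j+1})$ is an edge of $\F$, we obtain
\begin{equation}\label{eq:compare}
|\lambda(x,y)-\lambda_a(x,y)|\leq C\sum_{j\in\mathcal J}\big|\Phi(b_j,b_{j+1})-\lambda_a(b_j,b_{j+1})\big| .
\end{equation}

The lengths $|b_{j+1}-b_j|$, $j\in\mathcal J$, add up to $|x-y|$. As $\beta>1$, their $\beta$-th powers add up to at most $|x-y|^\beta$. By (\ref{eq:Phi}) and Proposition \ref{prop:model}(b), the right side of (\ref{eq:compare}) is $O(|x-y|^\beta)$. Hence $\Lambda(x,y)=O(|x-y|^\beta)$, and Theorem \ref{thm:linked}(a) settles the case $2<r<3$.

If $r\geq3$, then (\ref{eq:Phi2}) and Proposition \ref{prop:model}(c) show that the right side of (\ref{eq:compare}) is $o(|x-y|^2)$ as $x,y\to x_0$. Hence $\Lambda(x,y)/(x-y)^2\to\kappa(x_0)$ along linked pairs, and Theorem \ref{thm:linked}(b) applies.
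\end{proof}

\begin{remark}\label{rmk:closed}
Let $\lambda=2$ on one edge and $\lambda=1$ on all others. Then (i) holds, and (ii) holds with $r=\infty$. At either end of the exceptional edge the sum in (\ref{eq:closed}) equals $-1$. The induced map is one of the $C^1$ piecewise M\"obius maps considered in \cite{MP} and \cite{SWW}, and it is not smooth.
\end{remark}

\section{Cross-ratio inequalities in a single fan}

The left side of (\ref{eq:four}) is the logarithmic distortion of the cross-ratio of $b_i,b_j,b_k,b_l$. It does not depend on the normalization of the $w_n$, and no convergence is assumed in Theorem 4.

\begin{proof}[Proof of Theorem 4]
By (\ref{eq:cesaro}), for any decoration the left side of (\ref{eq:four}) equals
\begin{equation}\label{eq:mixed}
|\Lambda(b_i,b_j)+\Lambda(b_k,b_l)-\Lambda(b_j,b_k)-\Lambda(b_l,b_i)| .
\end{equation}
Necessity therefore follows from Lemma \ref{lem:necessary}(a).

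Assume (\ref{eq:four}) and fix a fan with tip $a$. Let $i<k$ and $j\neq i,k$. Since the $w_n$ are positive,
$$
\frac{A(k,l)}{A(i,l)}\leq\frac{l-i}{l-k}\quad\text{for }l>k,\qquad
\frac{A(k,l)}{A(i,l)}\geq\frac{i-l}{k-l}\quad\text{for }l<i .
$$
Both bounds tend to $1$ as $|l|\to\infty$, and $b_l\to a$. Letting $l\to+\infty$ and then $l\to-\infty$ in (\ref{eq:four}), we obtain
$$
\Big|\log\frac{A(i,j)}{A(j,k)}\Big|\leq C\diam\{a,b_i,b_j,b_k\}^\beta .
$$
Changing one index at a time gives
$$
\Big|\log\frac{A(m,n)}{A(m',n')}\Big|\leq2C\diam\{a,b_m,b_n,b_{m'},b_{n'}\}^\beta .
$$
In particular, $w_n=A(n,n+1)$ has one and the same positive limit as $n\to\pm\infty$. So $s$ is balanced, and with the resulting normalization
\begin{equation}\label{eq:Abound}
|\log A(m,n)|\leq2C\diam\{a,b_m,b_n\}^\beta .
\end{equation}

Let $x<y$ be a linked pair in $\Q$. By Theorem \ref{thm:linked}(a), it suffices to show that $\Lambda(x,y)=O(|x-y|^\beta)$. If $x$ and $y$ are neighbours, this follows from (\ref{eq:triangle}) and (\ref{eq:Abound}), applied to the triangle whose third vertex is the mediant. If they have a common neighbour in $(x,y)$, it then follows from (\ref{eq:cesaro}) and (\ref{eq:Abound}).

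In the remaining case a common neighbour $a$ lies outside $[x,y]$. Let $x=u_0<u_1<\cdots<u_n=y$ be the neighbours of $a$ in $[x,y]$. Put $\Lambda_{ij}=\Lambda(u_i,u_j)$, and write $\approx$ for equality up to $O(|x-y|^\beta)$. The two cases already treated give $\Lambda_{ij}\approx0$ for $|i-j|\leq2$, so we may assume $n\geq3$. By (\ref{eq:mixed}),
$$
\Lambda_{ij}+\Lambda_{kl}\approx\Lambda_{jk}+\Lambda_{li}
$$
for distinct $i,j,k,l$. The choice $(i,j,k,l)=(0,n,1,2)$ gives $\Lambda_{0n}\approx\Lambda_{1n}$, which settles $n=3$. For $n\geq4$, the choice $(n,1,n-1,n-2)$ gives $\Lambda_{1n}\approx\Lambda_{1,n-1}$, and the choice $(0,n,n-1,1)$ gives $\Lambda_{0n}+\Lambda_{1,n-1}\approx0$. Hence $2\Lambda_{0n}\approx0$.
\end{proof}

\section{Fourier coefficients of the Schwarzian derivative}

Parametrize $S^1$ by $x=\tan\psi$, $\psi\in\R/\pi\Z$. If $h$ has a Lipschitz second derivative, then the quadratic differential $Sh(x)dx^2$ equals $\sigma(\psi)d\psi^2$, where $\sigma=(1+x^2)^2Sh(x)$ is a bounded measurable function.

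Consecutive points of the finite set $\{p/q\in\hat\Q:|p|,|q|\leq N\}$ are neighbours. Let $P_N$ be the set of edges which join them. For an edge $e$, let $d(e)$ be the distance between its ends, and let $\psi_e$ be the parameter of one of its ends.

\begin{theorem}\label{thm:fourier}
Suppose that $s$ satisfies (\ref{eq:four}) with $\beta=2$. Then for each $k\in\Z$ the limit
$$
c_k=\lim_{N\to\infty}\sum_{e\in P_N}\frac{\log\lambda_s(e)}{d(e)}\,e^{-2ik\psi_e}
$$
exists and equals $-\frac1{12}\int_0^\pi\sigma(\psi)e^{-2ik\psi}d\psi$.

Consequently, a function $s:\F\to\R$ induces a $C^\infty$ diffeomorphism if and only if it satisfies (\ref{eq:four}) with $\beta=2$ and $c_k=O(|k|^{-m})$ for every $m$. It induces a real analytic diffeomorphism if and only if it satisfies (\ref{eq:four}) with $\beta=2$ and $c_k=O(e^{-\epsilon|k|})$ for some $\epsilon>0$.
\end{theorem}

\begin{proof}
By Theorem 4, $s$ induces a diffeomorphism $h$ with Lipschitz second derivative. Let $I_e$ be the short arc cut off by $e\in P_N$. Apply Lemma \ref{lem:necessary}(b) in the coordinate $x$ or $-1/x$, whichever is bounded by $2$ on $I_e$. We obtain
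$$
-12\,\frac{\log\lambda_s(e)}{d(e)}=\int_{I_e}W_N\,\sigma\,d\psi+O(d(e)^2),
$$
where $W_N=6\tau(1-\tau)$ and $\tau\in[0,1]$ is the affine parameter on $I_e$. The functions $W_N$ are uniformly bounded and have mean $1+O(d(e))$ on each $I_e$. Moreover $\max_{e\in P_N}d(e)\to0$. Hence $W_N\to1$ in the weak* topology of $L^\infty$, and summing over $P_N$ gives the formula for $c_k$.

The decay conditions say that $\sigma$ agrees almost everywhere with a smooth, respectively real analytic, function. In a chart, $g=(h')^{-1/2}$ has a Lipschitz derivative and satisfies $g''=-\frac12(Sh)g$ almost everywhere. So these conditions hold exactly when $h$ is smooth, respectively real analytic.
\end{proof}

\section{The classes $C^1$ and $C^2$}

Normalize the map $h$ induced by $s$ to fix the vertices $0,1,\infty$ of a triangle $T_0$. For a triangle $T$ of $\F$, let $M_T\in PSL_2(\R)$ be the map which agrees with $h$ at the vertices of $T$. It is given in terms of shears by
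$$
M_T=E_1\circ\cdots\circ E_n .
$$
Here $E_j$ is the translation, by the signed distance $s(e)$ and to the left as seen from $T_0$, along the $j$-th edge $e$ crossed on the way from $T_0$ to $T$. We write $T\to x$ if the vertices of $T$ tend to $x\in S^1$, and $|M_T'|$ for the derivative with respect to $d$.

\begin{theorem}\label{thm:C1C2}
Let $s:\F\to\R$.
\begin{itemize}
\item[(a)] $s$ induces a $C^1$ diffeomorphism if and only if, for every $x\in S^1$, the numbers $|M_T'(u)|$, with $u$ a vertex of $T$, have a finite positive limit as $T\to x$.
\item[(b)] $s$ induces a $C^2$ diffeomorphism if and only if, for every $x\in S^1$, the products $M_T$ converge in $PSL_2(\R)$ as $T\to x$.
\end{itemize}
\end{theorem}

\begin{proof}
For two vertices $u,v$ of $T$ we have
$$
\Big(\frac{d(h(u),h(v))}{d(u,v)}\Big)^2=|M_T'(u)||M_T'(v)| .
$$
The three relations of this form determine the three derivatives. Hence the condition in (a) says exactly that the difference quotients of $h$ over Farey intervals tending to $x$ have a positive limit. This is true for a $C^1$ diffeomorphism. Conversely, an interval with rational ends is a finite union of Farey intervals with disjoint interiors. So the same limit is attained along all such intervals, and $h$ extends to a $C^1$ diffeomorphism.

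For (b) we work in affine charts and use square brackets for divided differences. If $T$ has vertices $u,v,y$, then
$$
M_T(z)=h(u)+\frac{(z-u)\,h[u,v]}{1-(z-v)\,h[u,v,y]/h[u,y]} .
$$
This converges as $T\to x$ when $h$ is a $C^2$ diffeomorphism.

Conversely, let $M_T\to M_x$ as $T\to x$. Then $h$ is a $C^1$ diffeomorphism by (a), and
$$
h[u,v,y]=M_T[u,v,y]\to k(x):=\tfrac12M_x''(x).
$$
Let $[u,v]$ be a Farey interval tending to $x$, and let $v=v_0>v_1>\cdots$ be the neighbours of $u$ in it. Summing over the fan with tip $u$ gives
$$
h[u,v]-h'(u)=\sum_{j\geq0}(v_j-v_{j+1})\,h[u,v_j,v_{j+1}]=(v-u)(k(x)+o(1)).
$$
The fan with tip $v$ gives the same estimate for $h'(v)-h[u,v]$. Thus the difference quotients of $h'$ over Farey intervals tending to $x$ converge to $2k(x)$. As in (a), it follows that $h'$ is $C^1$.
\end{proof}

\end{document}
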